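\documentclass[a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\setlist[description]{font=\normalfont\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\MM}{\mathfrak{C}}
\DeclareMathOperator{\tp}{gtp}
\DeclareMathOperator{\LS}{LS}
\renewcommand{\phi}{\varphi}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title{Existence of NSOP$_1$-like independence in AECats}
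\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
NSOP$_1$-like independence relations have been studied axiomatically in abstract elementary classes and, more generally, in AECats. We determine when they exist. Assuming a strongly compact cardinal $\kappa$, we prove a dichotomy for AECats with amalgamation: either there is an invariant relation with SOP$_3$, or the $\kappa$-saturated models carry a notion of Kim-independence that is symmetric and transitive and satisfies extension, local character and the independence theorem. In particular SOP$_1$, SOP$_2$ and SOP$_3$ coincide. This extends the theory of Kaplan and Ramsey, and the theorems of Mutchnik and Chernikov, to settings without first-order compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In first-order logic a dividing line such as simplicity comes with two theorems about independence \cite{KP}. One is about uniqueness: at most one relation is well-behaved. The other is about existence: there is such a relation exactly when a certain combinatorial pattern is absent. For the pattern SOP$_1$ of D\v{z}amonja and Shelah \cite{DS} the relation is Kim-independence, developed in \cite{CR,KR,KRS,KRt} and carried over to thick positive theories in \cite{DK}. Mutchnik \cite{Mut} and Chernikov \cite{Che} have since shown that SOP$_1$, SOP$_2$ and SOP$_3$ coincide for first-order theories. So a theory either has SOP$_3$ or has a good notion of independence.

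Much less is known for abstract elementary classes (AECs) and accessible categories. In the stable case Lieberman, Rosick\'y and Vasey \cite{LRV} prove both theorems. Their existence theorem builds on \cite{BG}, assumes a large cardinal, and gives a relation on a class of sufficiently saturated models. Grossberg and Mazari-Armida \cite{GM} show that a simple independence relation rules out a tree property. Kamsma \cite{Kam} defines NSOP$_1$-like independence relations in AECats and proves a uniqueness theorem for them, and Kamsma and Rosick\'y \cite{KRo} construct such relations in particular categories. The property SOP$_1$ itself plays no role in these last two papers, and \cite{Kam} points out that even its definition is unclear without compactness. In this paper we supply the existence theorem.

\textbf{Main results.} We define SOP$_1$, SOP$_2$ and SOP$_3$ by the classical patterns, with sets of Galois types in place of formulas and with trees and chains of arbitrary ordinal length (Definition \ref{def:sop}).

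\begin{theorem}[Existence of NSOP$_1$-like independence]\label{thm:main}
Let $\K$ be an AEC, or more generally the category of models of an AECat, with amalgamation, joint embedding and no maximal models. Let $\kappa>\LS(\K)$ be strongly compact. The following are equivalent:
\begin{enumerate}
\item $\K$ does not have SOP$_1$;
\item $\K$ does not have SOP$_2$;
\item $\K$ does not have SOP$_3$;
\item there is an NSOP$_1$-like independence relation over the $\kappa$-saturated models of $\K$;
\item Kim-independence is such a relation.
\end{enumerate}
\end{theorem}

The axioms in (iv) are listed in Definition \ref{def:axioms}. They are those of \cite{Kam}, with one weakening: continuity is required only for $\kappa$-directed unions, just as the $\kappa$-saturated models are only closed under those. Kamsma uses continuity at short chains to prove a generalised independence theorem. We prove that theorem without it (Theorem \ref{thm:git}). One direction needs no large cardinal.

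\begin{theorem}\label{thm:zfc}
Let $\K$ be as in Theorem \ref{thm:main}, without the cardinal $\kappa$. If the AECat has an NSOP$_1$-like independence relation in the sense of \cite{Kam}, then $\K$ has none of SOP$_1$, SOP$_2$ and SOP$_3$.
\end{theorem}

A strongly compact cardinal does not reduce Theorem \ref{thm:main} to the first-order case, because it gives no compactness below $\kappa$. A countable set of conditions may be inconsistent although its finite subsets are consistent, and a Galois type over the union of a short chain need not be determined by its restrictions. The first-order proofs build indiscernible trees by compactness, and we replace these by two devices. The first is to pass limit stages by carrying along an indiscernible witness, in the form of an Ehrenfeucht--Mostowski functor. The second is to index parameters by intervals, and to compare nested intervals with disjoint ones. This gives short proofs of symmetry and of the independence theorem. Ideas taken from the first-order theory are credited where they are used.

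\textbf{Overview.} Section \ref{sec:setting} fixes the setting and Section \ref{sec:systems} sets up indiscernible systems. In Section \ref{sec:sop} we define the three properties and draw the basic consequences of the absence of SOP$_1$. Kim-independence is defined in Section \ref{sec:kim}. Symmetry and the independence theorem are proved in Section \ref{sec:symmetry}, and transitivity in Section \ref{sec:transitivity}. Section \ref{sec:sop3} shows that SOP$_1$ implies SOP$_3$. Section \ref{sec:main} completes the proofs of the main results.

\section{AECats and strong compactness}\label{sec:setting}

\begin{convention}
Throughout, $\K$ is the category of models of an AECat: an accessible category with directed colimits in which all arrows are monomorphisms. We assume amalgamation, joint embedding and no maximal models. By \cite[Section 4]{BGLRV} we may present $\K$ as a $\mu$-AEC for some regular $\mu$. AECs are the case $\mu=\aleph_0$.

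We work in a monster model $\MM$, as large as needed. Submodels, written $M\leq N$, and embeddings are always strong. We write $a\equiv_A b$ if $a$ and $b$ have the same Galois type over $A$, that is, if they are conjugate over $A$. Tuples may have any length, and we treat models as tuples.
\end{convention}

Directed colimits need not be unions, although $\mu$-directed colimits are. Still, a directed family of submodels has a join, namely the image of its colimit, and compatible embeddings of its members extend to the join. Continuity of a chain refers to these joins.

\begin{convention}
We fix a strongly compact cardinal $\kappa>\LS(\K)$. So every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. \emph{Small} means of size less than $\kappa$. We also fix a normal measure on $\kappa$.
\end{convention}

Over a small set there are fewer than $\kappa$ Galois types of any given small length. A model is \emph{$\kappa$-saturated} if it realises all Galois types of small tuples over its small subsets. A \emph{formula} $\phi(x,y)$ is an automorphism-invariant relation on $\MM$. It is \emph{small} if $x$ and $y$ are. A set of formulas with parameters is \emph{consistent} if it is realised in $\MM$.

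The next two results are due to Boney \cite{Bon} for AECs. We include the short proofs.

\begin{lemma}[\L o\'s]\label{lem:los}
Let $U$ be a $\kappa$-complete ultrafilter and $N$ a model. Then the ultrapower $N^U$ is a model, and a small tuple $[f]$ in $N^U$ has the same Galois type as $f(s)$ for almost all $s$. The maps between ultrapowers induced by embeddings of models or by projections of ultrafilters are embeddings, as is the diagonal map.
\end{lemma}
\begin{proof}
Consider families $N_s\leq N$ whose sizes have a bound below $\kappa$, and enumerate each $N_s$ with the same length. The isomorphism type of the enumeration is constant almost everywhere, so $\prod N_s/U$ is isomorphic to almost every $N_s$. The same applies to pairs $N_s\leq N_s'$. These ultraproducts therefore form a $\kappa$-directed system of models with union $N^U$. All claims now follow from the chain axioms.
\end{proof}

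\begin{proposition}[Compactness]\label{prop:compact}
A set of small formulas with parameters is consistent if all its small subsets are. Two tuples have the same Galois type if all their corresponding small subtuples do.
\end{proposition}
\begin{proof}
Choose a realisation of each small subset in one model $N$ containing the parameters. Apply Lemma \ref{lem:los} to a fine $\kappa$-complete ultrafilter on the set of small subsets. For the second claim, let $a$ and $b$ be the tuples and let $N$ contain $a$. By the first claim there is a map $N\to\MM$ that sends $a$ to $b$ and preserves the Galois types of small tuples. It is an embedding by the chain axioms.
\end{proof}

\begin{definition}\label{def:axioms}
An \emph{NSOP$_1$-like independence relation over the $\kappa$-saturated models} is an invariant relation $a\ind_M b$, where $a$ and $b$ are arbitrary sets and $M$ is $\kappa$-saturated, with the following properties.
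\begin{description}
\item[Monotonicity] If $a\ind_M b$, $a'\subseteq a$ and $b'\subseteq b$, then $a'\ind_M b'$.
\item[Symmetry] If $a\ind_M b$ then $b\ind_M a$.
\item[Transitivity] If $M\leq N$, $a\ind_M N$ and $a\ind_N b$, then $a\ind_M Nb$.
\item[Existence] $a\ind_M M$.
\item[Extension] If $a\ind_M b$, then for any $c$ there is $a'\equiv_{Mb}a$ with $a'\ind_M bc$.
\item[$\kappa$-Union] If $a\ind_M b'$ for all small $b'\subseteq b$, then $a\ind_M b$.
\item[Club Local Character] Let $\lambda=\lambda^{<\kappa}$ be large enough in terms of $|a|$, and let $M$ be $\kappa$-saturated. Then $a\ind_{N}M$ for all $N$ in some \emph{club}: a family of $\kappa$-saturated submodels of $M$ of size at most $\lambda$ that is cofinal among the subsets of size at most $\lambda$, and closed under unions of chains of length at most $\lambda$ and cofinality at least $\kappa$.
\item[Independence Theorem] If $a\ind_M b$, $a'\ind_M c$, $b\ind_M c$ and $a\equiv_M a'$, then there is $a^*\ind_M bc$ with $a^*\equiv_{Mb}a$ and $a^*\equiv_{Mc}a'$.
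\end{description}
\end{definition}

\section{Indiscernible systems}\label{sec:systems}

For linear orders $I$ and $J$ we write $I+J$ for their sum, $I\times J$ for the order made of $I$-many consecutive copies of $J$, and $I^*$ for the reverse of $I$.

\begin{definition}
A \emph{system} is a functor $\Phi$, from linear orders with order embeddings to $\K$, that preserves directed colimits. A \emph{morphism} of systems is a natural transformation. A system is \emph{small} if every $\Phi(n)$, $n<\omega$, is small. A \emph{realisation} of $\Phi$ along $I$ is an embedding $\Phi(I)\to\MM$.
\end{definition}

Any functor on finite linear orders extends to a system. We treat morphisms, realisations and the maps induced by suborders as inclusions. We write $\Phi(J+\cdot)$ for the system $I\mapsto\Phi(J+I)$, and similarly for other reindexings. A tuple $e$ in $\Phi(J)$ has a copy in $\Phi(I)$ for each embedding $J\to I$, and all copies have the same Galois type over $\Phi(\emptyset)$. The copies $e_k$ of $e$ in $\Phi(I\times J)$, for $k\in I$, are its \emph{consecutive copies}.

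Chains of systems have colimits, computed pointwise. Every system is the $\kappa$-directed union of its small subsystems, as one sees by closing off $\Phi(n)$ by induction on $n$. Since colimits commute, every small subset of $\Phi(I)$ lies in $\Phi_0(I_0)$ for a small subsystem $\Phi_0$ and a small $I_0\subseteq I$.

\begin{lemma}[Extraction]\label{lem:extract}
Let $e(w)$, for finite $w\subseteq\lambda$, be tuples of length $\theta$.
\begin{enumerate}
\item If $\lambda$ is large enough in terms of $\theta$, then there are a system $\Psi$ and tuples $e_n$ in $\Psi(n)$ with the following property. For each $n$, the family of copies $(e_{|v|}(v))_{v\subseteq n}$ has the same Galois type as $(e(v))_{v\subseteq w}$ for some $w\subseteq\lambda$ of size $n$.
\item If $\theta<\kappa=\lambda$, then there are a measure one set $H$ and a small system $\Psi$, realised along $H$, with tuples $e_n$ whose copies are the $e(w)$ for $w\subseteq H$. If $(M_i)_{i<\kappa}$ is a chain of models with $e(w)\subseteq M_i$ whenever $w\subseteq i$, then we can arrange $\Psi(H\cap i)\leq M_i$.
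\end{enumerate}
\end{lemma}
\begin{proof}
By recursion on $|w|$ choose models $N_w$ of bounded size that contain $e(w)$ and all $N_v$ with $v\subsetneq w$. For the last sentence of (ii), choose $N_w\leq M_i$ whenever $w\subseteq i$. Enumerate $N_w$ with $e(w)$ in a fixed position, and colour $w$ by the Galois type of $(N_v)_{v\subseteq w}$. In (ii), Rowbottom's theorem \cite[Section 7]{Kan} gives a measure one set on which the colour $t_{|w|}$ depends only on $|w|$. In (i), Morley's argument with the Erd\H{o}s--Rado theorem gives colours $t_n$ such that for each $n$ there is an $n$-element set all of whose subsets $v$ have colour $t_{|v|}$. In both cases the $t_n$ describe a functor on finite linear orders.
\end{proof}

We call $H$ as in (ii) \emph{homogeneous}. We mostly use (i) as follows. Suppose that finitely many systems are realised along a large enough $\lambda$, and that $a$ is a tuple. Then we can \emph{extract} a system $\Psi$ that receives a morphism from each of them and has a copy of $a$ in $\Psi(\emptyset)$. Any condition on finitely many indices that held for all increasing choices of indices remains true in $\Psi$. In particular, agreement on a common subsystem is preserved. This way of refining systems goes back to Shelah \cite{She99}.

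\section{SOP$_1$, SOP$_2$ and SOP$_3$}\label{sec:sop}

We write $b\perp_\phi b'$ if $\phi(x,b)\wedge\phi(x,b')$ is inconsistent.

\begin{definition}\label{def:sop}
A formula $\phi(x,y)$ has \emph{SOP$_1$} if for every ordinal $\lambda$ there are tuples $b_\eta$, for $\eta\in2^{<\lambda}$ of successor length, such that:
\begin{enumerate}
\item $\{\phi(x,b_\eta):\eta\lhd\nu\}$ is consistent for every $\nu\in2^\lambda$;
\item $b_{\eta1}\perp_\phi b_\nu$ whenever $\eta0\unlhd\nu$.
\end{enumerate}
It has \emph{SOP$_2$} if instead of (ii) we can get $b_\eta\perp_\phi b_\nu$ for all incomparable $\eta,\nu$. A formula $R(z,z')$ has \emph{SOP$_3$} if it has no directed $3$-cycle, and for every $\lambda$ there is $(z_i)_{i<\lambda}$ with $R(z_i,z_j)$ for all $i<j$. We say that $\K$ has one of these properties if some formula does.
\end{definition}

\begin{proposition}\label{prop:easy}
SOP$_3$ implies SOP$_2$, which implies SOP$_1$. For small formulas, SOP$_1$ and SOP$_3$ only need to be checked for $\lambda=\kappa$.
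\end{proposition}
\begin{proof}
The implications are proved as in \cite{DS}. If $R$ has SOP$_3$, extraction gives an $R$-chain $(z_i)_{i\in I}$ along any linear order $I$. To an interval $[i,j]$ attach the condition $R(z_i,x)\wedge R(x,z_j)$. The conditions of two disjoint intervals would together yield a $3$-cycle, while the conditions of intervals with a common interior point are consistent. A binary tree of intervals in a sufficiently saturated $I$ now gives SOP$_2$. The second implication is trivial.

The last claim follows by compactness. This is clear for SOP$_3$. For SOP$_1$, take a small set of nodes and let $W$ be the set of positions of their last coordinates. Restricting sequences to $W$ and reindexing maps these nodes into $2^{<\kappa}$, preserving the relations that occur in (i) and (ii).
\end{proof}

The patterns above involve only inconsistent pairs, whereas inconsistency along a sequence may first appear at an infinite length. The next lemma bridges this gap. It assumes nothing about $\K$.

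\begin{lemma}[Obstruction]\label{lem:obstruction}
Let $\Phi$ be a small system, let $c,d$ be small tuples in $\Phi(1)$ and let $\phi$ be small. Suppose that $\{\phi(x,c_i):i<\kappa\}$ is consistent and $\{\phi(x,d_i):i<\kappa\}$ is not. Then there are $\alpha<\kappa$, $0<\delta<\kappa$ and a small formula $\chi$ as follows. For $J\subseteq\kappa\setminus\alpha$ of order type $\delta$, let $P_J$ be the copy in $\Phi(\alpha\cup J)$ of a fixed enumeration of $\Phi(\alpha+\delta)$. Then:
\begin{enumerate}
\item the set of all $\chi(x,P_J)$ is consistent;
\item $\chi(x,P_J)$ implies $\phi(x,c_j)$ for $j\in J$;
\item $\chi(x,P_J)\wedge\phi(x,d_i)$ is inconsistent when $\alpha\leq i<\min J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We try to build a continuous chain of systems $(\Psi_\alpha)_{\alpha\leq\kappa}$ with compatible morphisms $\Phi(\alpha+\cdot)\to\Psi_\alpha$, and a tuple $a$ in $\Psi_0(\emptyset)$. We require that in $\Psi_\alpha(I)$ we have $\phi(a,c_j)$ for $j\in I$ and $\phi(a,d_i)$ for $i<\alpha$. Lemma \ref{lem:extract}(ii) gives $\Psi_0$, and at limit stages we take colimits.

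Given $\Psi_\alpha$, realise it along a large $\lambda$ and let $p=\tp(a/\Phi(\alpha+\lambda))$. Consider $\Phi(\alpha+1+\lambda)$, and let $d'$ be the copy of $d$ at the new index. If $p\cup\{\phi(x,d')\}$ is consistent, then we can extend the realisation of $\Phi(\alpha+\lambda)$ to $\Phi(\alpha+1+\lambda)$ so that $\phi(a,d')$ holds. Extracting from this and $\Psi_\alpha(\lambda)$ gives $\Psi_{\alpha+1}$.

The construction cannot reach $\kappa$, because $\{\phi(x,d_i):i<\kappa\}$ is inconsistent. So for some $\alpha$ the set $p\cup\{\phi(x,d')\}$ is inconsistent. By compactness this is already so for the restriction of $p$ to $\Phi(\alpha+J)$, for some small nonempty $J\subseteq\lambda$. Take for $\chi$ this restriction, and for $\delta$ the order type of $J$. Then $a$ witnesses (i), and (ii) and (iii) are immediate.
\end{proof}

The following is the counterpart of the array characterisation of SOP$_1$ in \cite{KR}.

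\begin{proposition}\label{prop:array}
Suppose that no small formula has SOP$_1$. Let $\Phi$, $c$, $d$ and $\phi$ be small as above, with $c_i\equiv_{\Phi(i)}d_i$ for all $i<\kappa$. If $\{\phi(x,c_i):i<\kappa\}$ is consistent, then so is $\{\phi(x,d_i):i<\kappa\}$.
\end{proposition}
\begin{proof}
Otherwise take $\alpha,\delta,\chi$ from Lemma \ref{lem:obstruction}. Cut $\kappa\setminus\alpha$ into consecutive intervals $J_0<J_0'<J_1<J_1'<\cdots$ of order type $\delta$. Put $i_\xi=\min J_\xi$, $N_\xi=\Phi(i_\xi)$ and $e_\xi=P_{J_\xi}P_{J'_\xi}$, and let $\chi'(x,zz')$ be $\chi(x,z)\wedge\chi(x,z')$. Then $\{\chi'(x,e_\xi):\xi<\kappa\}$ is consistent. Moreover $\chi'(x,e_\xi)$ implies $\phi(x,c_{i_\xi})$, and $\chi'(x,e_\zeta)\wedge\phi(x,d_{i_\xi})$ is inconsistent for $\zeta\geq\xi$. Choose an automorphism $\sigma_\xi$ over $N_\xi$ that sends $c_{i_\xi}$ to $d_{i_\xi}$.

For $\eta\in2^\xi$ we define embeddings $g_\eta:N_\xi\to\MM$ that increase along branches. Start with the inclusion, and pass to joins at limits. Given $g_\eta$, extend it to an automorphism $g$, and let $g_{\eta0}$ and $g_{\eta1}$ be the restrictions of $g$ and $g\sigma_\xi$ to $N_{\xi+1}$. For $\eta$ of length $\xi+1$ put $b_\eta=g_\eta(e_\xi)$.

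Along a branch the $b_\eta$ are the image of $(e_\xi)_{\xi<\kappa}$ under a single embedding, so branches are consistent for $\chi'$. For $\eta$ of length $\xi$, the formula $\chi'(x,b_{\eta1})$ implies $\phi(x,g_{\eta0}(d_{i_\xi}))$. This is inconsistent with $\chi'(x,b_\nu)$ when $\eta0\unlhd\nu$, because $g_\nu$ extends $g_{\eta0}$. So $\chi'$ has SOP$_1$.
\end{proof}

Let $F,Q,Q'$ be linear orders and let $e$ be a tuple in $\Phi(F+Q+Q')$. Keeping $F$ fixed, $e$ has \emph{consecutive copies} in $\Phi(F+\kappa\times(Q+Q'))$ and \emph{nested copies} in $\Phi(F+\kappa\times Q+\kappa^*\times Q')$. The $k$th nested copy uses the $k$th copy of $Q$ from the left and the $k$th copy of $Q'$ from the right.

\begin{lemma}[Nesting]\label{lem:nest}
Suppose that no small formula has SOP$_1$. A small formula or a Galois type $q(x,e)$ is consistent along the nested copies of $e$ if and only if it is consistent along the consecutive copies.
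\end{lemma}
\begin{proof}
By compactness we may assume that all data are small. Consider the system
\[
\Phi'(I)=\Phi\bigl(F+I\times(Q+Q+Q')+I^*\times Q'\bigr).
\]
In $\Phi'(1)$ let $c$ be the copy of $e$ on the first $Q$ and the last $Q'$, and let $d$ be the copy on the middle $Q+Q'$. The $c_i$ are nested copies and the $d_i$ are consecutive copies. Apart from $F$, the indices of $c_i$ and of $d_i$ lie in one and the same cut of the indices of $\Phi'(i)$. So $c_i\equiv_{\Phi'(i)}d_i$, and Proposition \ref{prop:array} applies in both directions.
\end{proof}

\section{Morley systems and Kim-independence}\label{sec:kim}

In Sections \ref{sec:kim}--\ref{sec:sop3} the letters $M$ and $N$, without subscripts, denote $\kappa$-saturated models.

\begin{definition}
Let $\Phi_0$ be a subsystem of $\Phi$ and $\delta$ an ordinal. A \emph{$\delta$-retraction} of $\Phi_0$ is a morphism $\Phi_0(\delta+\cdot)\to\Phi$ that extends the inclusion of $\Phi_0$. A \emph{Morley system over $M$} is a system $\Phi$ with $\Phi(\emptyset)=M$ in which every small subsystem has a $1$-retraction.
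\end{definition}

So a retraction moves the first indices into $M$ and leaves the later ones in place. Morley systems over $M$ are always realised over $M$.

Retractions compose. If $g:\Phi_0(\gamma+\cdot)\to\Phi_1$ and $r:\Phi_1(\delta+\cdot)\to\Phi$ are retractions, then
\[
\Phi_0(\gamma+\delta+I)\xrightarrow{g}\Phi_1(\delta+I)\xrightarrow{r}\Phi(I)
\]
is a retraction that extends $g$. Taking colimits at limit stages, we see that small subsystems of a Morley system have $\delta$-retractions for all $\delta<\kappa$.

\begin{example}\label{ex:ultra}
Let $U$ be a $\kappa$-complete ultrafilter on $\Lambda$. Define $U^n$ on $\Lambda^n$ by declaring $X\in U^{1+n}$ if the section of $X$ at $s$ is in $U^n$ for almost all $s$. By Lemma \ref{lem:los}, $\Phi_U(n)=M^{U^n}$ defines a system. Let $\Phi_0$ be a small subsystem, and represent its elements by functions. Then for almost all $s$, the map $[f]\mapsto[f(s,\cdot)]$ is a $1$-retraction of $\Phi_0$. Indeed, preservation of Galois types, naturality and extending the inclusion amount to fewer than $\kappa$ requirements, each of which holds for almost all $s$. So $\Phi_U$ is a Morley system.

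Every tuple $b$ lies in $\Phi(1)$ for some Morley system $\Phi$ over $M$. To see this, let $s$ range over pairs of a small subtuple of $b$ and a small subset of $M$. Choose $b(s)$ in $M$ that agrees with $b$ in Galois type on these data, and let $U$ be fine. Then $[b(s)]\equiv_M b$.
\end{example}

Our definition of Kim-dividing takes place inside the base model, in the spirit of \cite{KRS}.

\begin{definition}\label{def:kim}
Let $b$ be small. Consider a game of length $\kappa$ in which, in round $i$, the opponent plays a small set $A_i\subseteq M$ and we answer with a tuple $b_i$ in $M$ such that $b_i\equiv_{A_i}b$. A \emph{strategy for $b$} is a rule for answering, and a \emph{play} is a resulting sequence $(b_i)_{i<\kappa}$. A strategy is \emph{uniform} if all cofinal subsequences of all its plays have the same Galois type.

A small formula $\phi(x,b)$ is \emph{wide} over $M$ if there is a strategy for $b$ such that $\{\phi(x,b_i):i<\kappa\}$ is consistent in every play. Otherwise it \emph{Kim-divides} over $M$. We say that $a$ is \emph{Kim-independent} from $b$ over $M$ if every small formula over $Mb$ that $a$ satisfies is wide over $M$.
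\end{definition}

By saturation, answers for $b$ can be extended to answers for $bb'$. So any small consequence of a wide formula is wide. We can also answer as though each $A_i$ contained a given small subset of $M$, so parameters from $M$ can be kept fixed. In particular, if $a$ is Kim-independent from $b$ over $M$, then $Ma$ is Kim-independent from $Mb$.

\begin{lemma}\label{lem:strategy}
Let $\Phi$ be a Morley system over $M$, let $\delta<\kappa$, and let $e$ be a small tuple in $\Phi(\delta)$ with consecutive copies $(e_k)_{k<\kappa}$. There is a strategy for $e$ such that in every play $(b_k)_{k\geq i}\equiv_{A_i}(e_k)_{k<\kappa}$ for all $i$. In particular this strategy is uniform.
\end{lemma}
\begin{proof}
In round $k$ choose a small subsystem $\Phi_k$ that contains $e$, $A_k$, the earlier subsystems and the images of the earlier retractions. Choose a $\delta$-retraction $r_k$ of $\Phi_k$ and answer $r_k(e)$. The $r_k$ with $k\geq i$ compose to an embedding of $\Phi_i([i,\kappa)\times\delta)$ into $M$. It fixes $A_i$ and sends the $k$th copy of $e$ to $r_k(e)$.
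\end{proof}

\begin{convention}\label{conv:nsop}
Until the end of Section \ref{sec:transitivity} we assume that no small formula has SOP$_1$, and $\ind$ denotes Kim-independence.
\end{convention}

\begin{proposition}[Kim's lemma]\label{prop:kim}
Given a uniform strategy for $b$, a small formula $\phi(x,b)$ is wide if and only if it is consistent along the plays of that strategy.
\end{proposition}
\begin{proof}
One direction is trivial. For the other, run a strategy that witnesses wideness alongside the uniform one, with answers $c_i$ and $d_i$ respectively. Let the opponent play, in both games, an increasing chain of small submodels $M_i\leq M$ containing all earlier answers. Then $c_i\equiv_{M_i}d_i$. By Lemma \ref{lem:extract}(ii) and Proposition \ref{prop:array}, $\phi$ is consistent along a cofinal subsequence of $(d_i)$. Now use uniformity.
\end{proof}

\begin{proposition}\label{prop:basic}
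Let $\Sigma(x)$ be a set of small formulas whose small conjunctions are wide over $M$. Then for any $B$ it has a realisation $a$ with $a\ind_M B$. Kim-independence is invariant and satisfies \textsc{Monotonicity}, \textsc{Existence}, \textsc{Extension}, \textsc{$\kappa$-Union} and \textsc{Club Local Character}.
\end{proposition}
\begin{proof}
Suppose that a wide formula $\phi(x,b)$ implies $\bigvee_{\xi<\theta}\psi_\xi(x,b)$, with $\theta<\kappa$. Realise $\phi$ along a play of a uniform strategy. Some $\psi_\xi$ then holds cofinally often, so it is wide. By compactness, $\Sigma$ is therefore consistent with the negations of all formulas over $MB$ that Kim-divide. This proves the first claim and \textsc{Extension}.

Of the rest, only \textsc{Club Local Character} is not immediate. Let $\lambda=\lambda^{<\kappa}\geq|a|$. Consider the $M_0\leq M$ of size at most $\lambda$ such that, for all small $a_0\subseteq a$, $A\subseteq M_0$ and $b\subseteq M$, there is $b'\subseteq M_0$ with $b'\equiv_{Aa_0}b$. These models are $\kappa$-saturated, and closing off in $\kappa$ steps shows that they form a club. Over such an $M_0$ we can always answer with a tuple that has the type of $b$ over $A_ia_0$. So $a\ind_{M_0}M$.
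\end{proof}

\begin{lemma}[Witnesses]\label{lem:witness}
Let $\Phi$ be a Morley system over $M$.
\begin{enumerate}
\item Let $b$ be in $\Phi(1)$, and let finitely many tuples $a$ with $a\ind_M b$ be given. Then there is a system $\Psi\supseteq\Phi$ such that $\Psi(\emptyset)$ contains, for each of them, a tuple $a'$ with $a'b\equiv_M ab$.
\item Let $\gamma$ be an ordinal and let $\Psi\supseteq\Phi(\cdot\times\gamma)$ be a system. Then $\Psi(\emptyset)\ind_M\Phi(\lambda\times\gamma)$ for every ordinal $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:strategy}, Kim's lemma and compactness, the type of each $a$ over $Mb$ is consistent along $(b_i)_{i<\lambda}$ for any $\lambda$. Realise these types and extract.

(ii) Let $e$ be a small tuple in $\Phi(\lambda\times\gamma)$. It is supported on a small well-ordered set of indices. In $\Psi(\kappa\times\lambda)$ the model $\Psi(\emptyset)$ has the same type over all consecutive copies of $e$. Apply Lemma \ref{lem:strategy}.
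\end{proof}

\section{Symmetry and the independence theorem}\label{sec:symmetry}

Both properties reduce to base models of size $\kappa$.

\begin{lemma}[Reflection]\label{lem:reflect}
Given $M$ and finitely many small tuples $b$, there is a $\kappa$-saturated $M'\leq M$ of size $\kappa$ with the following property. For each of these $b$ and each small $A\subseteq M'$, a small formula $\phi(x,bA)$ is wide over $M'$ if and only if it is wide over $M$.
\end{lemma}
\begin{proof}
Fix a uniform strategy over $M$ for each tuple $bA$ with $A\subseteq M$ small. As $\kappa^{<\kappa}=\kappa$, there is a $\kappa$-saturated $M'\leq M$ of size $\kappa$ that is closed under the strategies with $A\subseteq M'$. They remain uniform strategies over $M'$, so Kim's lemma applies over both models.
\end{proof}

Suppose that $|M|=\kappa$, and write $M$ as the union of an increasing chain $(M_r)_{r<\kappa}$ of small submodels. A function $e$ from increasing $n$-tuples in $H\subseteq\kappa$ to tuples in $M$ \emph{converges} to $b$ if, for each $r$, we have $e(w)\equiv_{M_r}b$ whenever $\min w$ is large enough. Suppose also that $H$ is homogeneous for $e$. Answering with sufficiently late values of $e$, on successive $n$-tuples, is then a uniform strategy for $b$. So Kim's lemma and Lemma \ref{lem:nest} give:
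\begin{equation}\label{eq:test}
\parbox{0.85\textwidth}{$\phi(x,b)$ is wide over $M$ if and only if it is consistent along the consecutive copies of $e$, if and only if it is consistent along the nested copies of $e$.}
\end{equation}
Here the nested copies may be taken for any splitting of $n$ as $Q+Q'$.

\begin{lemma}[Interpolation]\label{lem:interpolate}
Let $|M|=\kappa$, let $a\ind_M b$ be small, and choose $b(s)$ in $M$ with $b(s)\equiv_{M_s}b$ for $s<\kappa$. Then there are a measure one set $H$ and tuples $a(r,t)\equiv_{M_r}a$ in $M$, for $r<t$ in $H$, such that
\[
a(r,t)\,b(s)\equiv_{M_r}ab\qquad\text{for all }r<s<t\text{ in }H.
\]
\end{lemma}
\begin{proof}
Let $p_r(x,y)=\tp(ab/M_r)$. The formula $p_r(x,b)$ is wide. Applying \eqref{eq:test} to $s\mapsto b(s)M_r$, we find a measure one set $H_r$ such that $\{p_r(x,b(s)):s\in H_r\}$ is consistent. Let $H$ be the diagonal intersection of the $H_r$. For fixed $r<t$ the requirements on $a(r,t)$ are small and consistent, so they are realised in $M$.
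\end{proof}

\begin{theorem}\label{thm:symmetry}
Kim-independence satisfies \textsc{Symmetry}.
\end{theorem}
\begin{proof}
It is enough to take small $a\ind_M b$, where $a$ may include parameters from $M$, and to show that $\phi(a,y)$ is wide for $\phi=\tp(ab)$. By reflection we may assume $|M|=\kappa$. Take $a(r,t)$ and $b(s)$ from Lemma \ref{lem:interpolate}, and shrink $H$ to be homogeneous for both. Realise the resulting system along $\kappa+1+\kappa^*$. The middle point lies inside all the nested intervals. So the copy of $b(\cdot)$ at that point realises $\phi(\cdot,y)$ along the nested copies of $a(\cdot,\cdot)$. Since $a(\cdot,\cdot)$ converges to $a$, we conclude by \eqref{eq:test}.
\end{proof}

The last step of the next proof is the zig-zag argument of \cite[Section 6]{KR}, with nested intervals in place of tree Morley sequences.

\begin{theorem}\label{thm:it}
Kim-independence satisfies \textsc{Independence Theorem}.
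\end{theorem}
\begin{proof}
Let $a\ind_M b$, $a'\ind_M c$, $b\ind_M c$ and $a\equiv_M a'$. Apply symmetry and Lemma \ref{lem:witness} to a Morley system containing $a$. This gives $b^\circ,c^\circ$ with $ab^\circ\equiv_M ab$, $ac^\circ\equiv_M a'c$ and $a\ind_M b^\circ c^\circ$.

By Proposition \ref{prop:basic} it is enough to show that $\phi(x,b)\wedge\psi(x,c)$ is wide, for small $\phi(x,b)$ and $\psi(x,c)$ satisfied by $a$ and $a'$ respectively. We replace $b,c,b^\circ,c^\circ$ by the corresponding small tuples, including parameters from $M$. Write $\chi(x,yz)=\phi(x,y)\wedge\psi(x,z)$, so that $\chi(x,b^\circ c^\circ)$ is wide. By reflection we may assume $|M|=\kappa$.

Choose $b'(s)c(s)\equiv_{M_s}b^\circ c^\circ$ in $M$. Lemma \ref{lem:interpolate}, applied to $b\ind_M c$ and $c(\cdot)$, gives $b(r,t)$. By compactness there is $c^*$ such that, for each $q$, we have $c(s)\equiv_{M_qb}c^*$ for almost all $s$. Shrink $H$ so that it is homogeneous for all these functions, and so that for $q<s<r$ in $H$ we have $c(s)\equiv_{M_qb}c^*$ and $c(s)\subseteq M_r$. Then:
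\begin{enumerate}[label=(\alph*)]
\item $b'(r)c(s)$, for $s<r$, converges to $bc^*$;
\item $b(r,t)c(s)$, for $s<r<t$, converges to $bc^*$;
\item $b(r,t)c(s)$, for $r<s<t$, converges to $bc$.
\end{enumerate}
For (a) and (b), note that any $y\equiv_{M_r}b$ satisfies $yc(s)\equiv_{M_q}bc(s)\equiv_{M_q}bc^*$.

By \eqref{eq:test} the set $\{\phi(x,b'(s)),\psi(x,c(s)):s\in H\}$ is consistent. So by (a) the formula $\chi(x,bc^*)$ is wide. It is therefore consistent along the nested copies of the function in (b). That is, in the order
\[
s_0<r_0<s_1<r_1<\dots<t_1<t_0
\]
of type $\kappa\times2+\kappa^*$, the set $\{\phi(x,b(r_k,t_k)),\psi(x,c(s_k)):k<\kappa\}$ is consistent. The triples $(r_k,s_{k+1},t_k)$ index nested copies of the function in (c), and we have just seen that $\chi$ is consistent along them. So $\chi(x,bc)$ is wide.
\end{proof}

\section{Transitivity}\label{sec:transitivity}

We first prove the generalised independence theorem, which in \cite[Section 7]{Kam} relies on continuity at all limit stages. Here independence at limit stages comes from Lemma \ref{lem:witness}(ii) instead.

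\begin{theorem}[Generalised independence theorem]\label{thm:git}
Let $(E_l)_{l\leq\gamma}$ be a continuous chain of models with $M\leq E_0$. For $l<\gamma$ let $c_l\subseteq E_{l+1}$ satisfy $c_l\ind_M E_l$, and let $a^l\equiv_M a$ satisfy $a^l\ind_M c_l$. Then there is $a^*\ind_M E_\gamma$ with $a^*\equiv_{Mc_l}a^l$ for all $l<\gamma$.
\end{theorem}
\begin{proof}
Let $\Phi$ be a Morley system over $M$ with $a$ in $\Phi(1)$, and put $p_l=\tp(a^l/Mc_l)$. We build a continuous chain of systems $\Psi_l\supseteq\Phi$ with compatible embeddings $E_l\to\Psi_l(\emptyset)$ over $M$, such that the copies of $a$ realise $p_k$ for all $k<l$. We get $\Psi_0$ by extraction, and at limit stages we take colimits.

Given $\Psi_l$, realise it over $E_l$ along a large $\lambda$, and let $B=\Phi(\lambda)$. By Lemma \ref{lem:witness}(ii) and symmetry, $B\ind_M E_l$. Since $c_l\ind_M a^l$, both parts of Lemma \ref{lem:witness} give $B'\equiv_M B$ with $B'\ind_M c_l$ in which all copies of $a$ realise $p_l$. The independence theorem gives $B''$ with $B''\equiv_{E_l}B$ and $B''\equiv_{Mc_l}B'$. An automorphism over $E_l$ that takes $B''$ to $B$ moves $E_{l+1}$ so that the copies of $a$ in $B$ realise the image of $p_l$. Extracting from $\Psi_l(\lambda)$ and this copy of $E_{l+1}$ gives $\Psi_{l+1}$.

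Finally realise $\Psi_\gamma(1)$ over $E_\gamma$ and let $a^*$ be the copy of $a$. It is independent from $E_\gamma$ by Lemma \ref{lem:witness}(ii) and symmetry.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $M\leq N$, $D\ind_M N$ and $d\ind_M N$. Let $D^\circ\ind_M d^\circ$, where $D^\circ\equiv_M D$ and $d^\circ\equiv_M d$. Then there is $d'\equiv_N d$ with $Dd'\equiv_M D^\circ d^\circ$ and $d'\ind_N D$.
\end{lemma}
\begin{proof}
Let $\Theta$ be a Morley system over $N$ with $d$ in $\Theta(1)$, realised along a large $\lambda$. We have $\Theta(i)\ind_M d_i$. Indeed, a retraction moves any small part of $\Theta(i)$ into $N$ while fixing any given small part of $Md_i$, and $N\ind_M d_i$.

Apply Theorem \ref{thm:git} over $M$ to the chain $M\leq\Theta(0)\leq\Theta(1)\leq\cdots$ and the tuples $N,d_0,d_1,\dots$. We get $D'\equiv_N D$ with $D'd_i\equiv_M D^\circ d^\circ$ for all $i$. After extracting, Lemma \ref{lem:witness}(ii) over $N$ lets us assume $D'\ind_N d_0$. Now move $D'$ to $D$ over $N$ and use symmetry.
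\end{proof}

As in \cite{KRt}, transitivity comes from a sequence that is Morley over $M$ and independent over $N$. We need a different construction of this sequence, because of the limit stages.

\begin{proposition}\label{prop:sequence}
Let $M\leq N$ and $a\ind_M N$, and let $\Phi$ be a Morley system over $M$ with $a$ in $\Phi(1)$. Then there are a realisation of $\Phi(\kappa)$ and a continuous chain $(E_l)_{l\leq\kappa}$ with $E_0=N$, such that $a_l\subseteq E_{l+1}$, $a_l\equiv_N a$ and $a_l\ind_N E_l$ for all $l<\kappa$.
\end{proposition}
\begin{proof}
Let $p=\tp(a/N)$, and call a pair $(X,y)$ \emph{good} if $y$ realises $p$ and $y\ind_N X$. Think of $\Phi(I\times l)$ as $I$-many columns of length $l$. We build a continuous chain of systems $(\Psi_l)_{l\leq\kappa}$, starting with the constant system $N$, with compatible morphisms $\Phi(\cdot\times l)\to\Psi_l$. We require that $(\Psi_l(1),a_l)$ is good in $\Psi_{l+1}(1)$, where $a_l$ is the last entry of the column. Then $E_l=\Psi_l(1)$ is as desired. All systems containing $N$ are realised over $N$. At limit stages we take colimits, so suppose that $\Psi_l$ is given.

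\smallskip\noindent\emph{Step 1: adding a row after all the columns.}
Realise $\Psi_l$ along a large $\nu$, and let $D=\Phi(\nu\times l)$. By Lemma \ref{lem:witness} and symmetry we have $D\ind_M N$, and there is a realisation $d$ of $\Phi(\nu)$ with $d\ind_M N$ in which all copies of $a$ realise $p$. Inside $\Phi(\nu\times l+\nu)$, the submodels $D^\circ=\Phi(\nu\times l)$ and $d^\circ=\Phi(\nu)$ are independent over $M$, by Lemma \ref{lem:witness}(ii) for the system $\Phi(\nu\times l+\cdot)$.

Let $d'$ be as in Lemma \ref{lem:basechange}. By extension we may assume $d'\ind_N\Psi_l(\nu)$. So the realisation of $\Phi(\nu\times l)$ extends to $\Phi(\nu\times l+\nu)$ in such a way that $(\Psi_l(\{i\}),a_j)$ is good for every column $i$ and every $j$ in the new row. Extract a system $\Omega$ from $\Psi_l$ and $I\mapsto\Phi(I\times l+I)$, and put $\Omega_0(I)=\Omega(I+I^*)$.

\smallskip\noindent\emph{Step 2: distributing the row over the columns.}
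Fix $\lambda$ large enough to extract from $\Psi_l$ and $\Phi(\cdot\times(l+1))$. For $k\leq\lambda$ consider the systems
\[
A_k(I)=\Phi\bigl(k\times(l+1)+I\times l+I^*\bigr),\qquad B_k(I)=\Psi_l(k+I).
\]
So $A_k(I)$ has $k$ completed columns, then $I$-many uncompleted ones, then a reversed row. Both families are continuous chains in $k$. We build a continuous chain $(\Omega_k)_{k\leq\lambda}$ with compatible morphisms from $A_k$ and $B_k$ that agree on $\Phi((k+I)\times l)$, such that:
\begin{enumerate}[label=(\alph*)]
\item $(\Psi_l(\{i\}),a_{(i,l)})$ is good for $i<k$;
\item $(\Psi_l(\{i\}),a_j)$ is good for $i\in I$ and $j\in I^*$.
\end{enumerate}
Step 1 gave $\Omega_0$, and at limit stages we take colimits. Given $\Omega_k$, put $\Omega'=\Omega_k(1+\cdot)$. This system contains $\Omega_k$, $B_{k+1}$ and
\[
A'(I)=\Phi(F+I\times l+I^*),\qquad\text{where }F=k\times(l+1)+l.
\]
The model $X=\Omega'(\emptyset)$ contains $N$ and $\Psi_l(\{k\})$, and by (b) the pair $(\Psi_l(\{k\}),a_j)$ is good for every $j\in I^*$.

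Take a large $\nu$, and put $Q=\nu\times l$ and $Q'=\nu^*$, so that $A'(\nu)=\Phi(F+Q+Q')$. In $\Omega'(\kappa\times\nu)$ the model $X$ has the same type over all nested copies of $A'(\nu)$. By Lemma \ref{lem:nest} this type is consistent along the consecutive copies. Keep a single point of $Q'$ from the first copy, and all of the second copy. We see that the realisation of $A'(\nu)$ in $\Omega'(\nu)$ extends to
\[
\Phi(F+1+Q+Q')=A_{k+1}(\nu)
\]
in such a way that the copy of $a$ at the new point has the same type over $X$ as the $a_j$ with $j\in Q'$. This gives (a) for $i=k$. Extracting from $\Omega'(\nu)$ and $A_{k+1}(\nu)$ gives $\Omega_{k+1}$.

\smallskip\noindent\emph{Step 3.}
The model $\Omega_\lambda(\emptyset)$ contains realisations of $\Psi_l(\lambda)$ and $\Phi(\lambda\times(l+1))$ that agree on $\Phi(\lambda\times l)$, and (a) holds for every column. Extracting from these gives $\Psi_{l+1}$.
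\end{proof}

\begin{theorem}\label{thm:transitivity}
Kim-independence satisfies \textsc{Transitivity}.
\end{theorem}
\begin{proof}
Let $M\leq N$, $a\ind_M N$ and $a\ind_N b$. Take $(a_l)_{l<\kappa}$ from Proposition \ref{prop:sequence}. Since $b\ind_N a$, Theorem \ref{thm:git} over $N$ gives $b'$ with $b'a_l\equiv_N ba$ for all $l$. So the type of $Nb$ over $Ma$ is consistent along $(a_l)_{l<\kappa}$. By Lemma \ref{lem:strategy} we get $Nb\ind_M a$, and we conclude by symmetry.
\end{proof}

\section{From SOP$_1$ to SOP$_3$}\label{sec:sop3}

We now drop Convention \ref{conv:nsop}. From Section \ref{sec:kim} we only use the material that precedes it. In this section $M$ has size $\kappa$, and it is the union of an increasing chain $(M_r)_{r<\kappa}$ of small submodels.

The case distinction in the first lemma is Chernikov's \cite{Che}, who applies it to an indiscernible tree.

\begin{lemma}\label{lem:cases}
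Let $\Phi$ be a Morley system over $M$, let $\gamma<\kappa$, and let $(e_k)_{k<\kappa}$ be the consecutive copies of a small tuple in $\Phi(\gamma)$. Let $\phi$ be small, with $\{\phi(x,e_k):k<\kappa\}$ consistent. Suppose that for all $\delta<\kappa$ and small $A\subseteq M$ there is $(S_l)_{l<\delta}\equiv_A(e_l)_{l<\delta}$ with $S_l\perp_\phi e_k$ for all $l<\delta$ and $k<\kappa$. Then $\K$ has SOP$_3$.
\end{lemma}
\begin{proof}
Write $\perp$ for $\perp_\phi$. Let $(b_s)_{s<\kappa}$ be the play of the strategy in Lemma \ref{lem:strategy} against the moves $M_s$. Choose $a_t$ in $M$ with $\phi(a_t,b_s)$ for all $s\leq t$. Let $H$ be homogeneous for $s\mapsto a_sb_s$. From now on all indices of $a$ and $b$ are in $H$. For $i\in H$ put
\[
\Gamma_i(y)=\{\phi(a_t,y):t<i\}\cup\{y\perp b_j:j>i\}.
\]

\emph{Case 1: each $\Gamma_i$ has a realisation $v_i$.} Define $R(bav,b'a'v')$ by
\[
\phi(a',b)\wedge\phi(a,v')\wedge v\perp b'.
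\]
The tuples $b_ia_iv_i$ form an $R$-chain. A $3$-cycle of tuples $b^na^nv^n$, $n<3$, would give $\phi(a^1,b^0)$, $\phi(a^1,v^2)$ and $v^2\perp b^0$, which is impossible.

\emph{Case 2: some $\Gamma_i$ is inconsistent.} For sequences $C$ and $S$ of length $\delta$, let $O(C,S)$ say that no $y$ satisfies $\phi(C_l,y)\wedge y\perp S_l$ for all $l<\delta$. By compactness and homogeneity there is $\delta<\kappa$ such that $O((a_t)_{t\in J},(b_j)_{j\in J'})$ holds for all $J<J'$ of order type $\delta$.

We choose $v^i,C^i,S^i$ by recursion on $i<\kappa$, such that each entry of $S^i$ is $\perp b_s$ for all large $s$. Let $v^i=b_s$, with $s$ so large that this applies to all earlier $S^k$. Let $C^i=(a_t)_{t\in J}$, with $J$ of type $\delta$ above the indices of all $v^k$, $k\leq i$. Take $r$ above all indices used so far, with $C^k\subseteq M_r$ for $k\leq i$. We have $(b_s)_{s\geq r}\equiv_{M_r}(e_k)_{k<\kappa}$. So the hypothesis gives $S^i$ that has the type over $M_r$ of any $\delta$-block of the $b_s$ above $r$, and whose entries are $\perp b_s$ for all $s\geq r$. Now $(v^iC^iS^i)_{i<\kappa}$ is a chain for the relation $R(vCS,v'C'S')$ given by
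\[
\bigwedge_{l<\delta}\phi(C'_l,v)\wedge O(C,S')\wedge\bigwedge_{l<\delta}S_l\perp v'.
\]
In a $3$-cycle, the first $v$ would contradict $O$ for the second $C$ and the third $S$.

In both cases $R$ has SOP$_3$ by Proposition \ref{prop:easy}.
\end{proof}

Let $y$ be a small tuple of variables and let $U$ be a $\kappa$-complete ultrafilter on $M^y$. The \emph{Morley sequence of $U$} is the sequence $(c_i)_{i<\kappa}$ of copies of the class $c\in\Phi_U(1)$ of the identity function. We say that $U$ \emph{converges} to $\tp(c/M)$. Suppose that a small formula $\phi$ over $M$ is such that $\{\phi(x,y'):y'\in X\}$ is consistent for some $X\in U$. Then $\phi$ is consistent along the Morley sequence: form the same ultrapowers of a model that contains $M$ and a realisation.

\begin{definition}
A set $X\subseteq M^y$ is \emph{spread along $U$} if for all $\delta<\kappa$ and small $A\subseteq M$ there is a sequence $(y_l)_{l<\delta}$ in $X$ with $(y_l)_{l<\delta}\equiv_A(c_l)_{l<\delta}$.
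\end{definition}

\begin{lemma}\label{lem:spread}
Suppose that $\K$ does not have SOP$_3$. Let $U$ and $W$ be $\kappa$-complete ultrafilters on $M^y$ such that every member of $W$ is spread along $U$. Then every small formula over $M$ that is consistent along the Morley sequence of $U$ is consistent along that of $W$.
\end{lemma}
\begin{proof}
Let $\phi$ be a counterexample, and keep its parameters fixed throughout. Let $\Phi$ be the Morley system of a product of $U$ and $W$. The two projections give $c,d$ in $\Phi(1)$ whose copies form the Morley sequences of $U$ and $W$. Apply Lemma \ref{lem:obstruction} to a small subsystem $\Phi_0$ that contains $c$, $d$ and the parameters, obtaining $\alpha,\delta,\chi$. Let $P\subseteq\Phi(\delta)$ be the image of the enumeration of $\Phi_0(\alpha+\delta)$ under an $\alpha$-retraction.

Then $\chi$ is consistent along the consecutive copies $P_k$ of $P$. The formula $\chi(x,P)$ implies $\phi(x,c')$, where the subtuple $c'$ of $P$ is the copy of $c$ at the first index. It is inconsistent with $\phi(x,d')$, where $d'$ is a copy of $d$ at an index before those of $P$. Let
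\[
X=\{y'\in M^y:\phi(x,y')\wedge\chi(x,P)\text{ is inconsistent}\}.
\]
By Example \ref{ex:ultra}, almost every $1$-retraction sends $d'$ to the $W$-coordinate of $s$ and fixes $P$. So $X\in W$, and hence $X$ is spread along $U$.

Let $\delta'<\kappa$ and a small $A\subseteq M$ containing the parameters be given. The copies of $c'$ in $(P_l)_{l<\delta'}$ have the type of $(c_l)_{l<\delta'}$ over $M$. So there is $(S_l)_{l<\delta'}\equiv_A(P_l)_{l<\delta'}$ in which the corresponding subtuples all lie in $X$. As $P_k\equiv_M P$, we get $S_l\perp_\chi P_k$ for all $l$ and $k$. Lemma \ref{lem:cases} now gives SOP$_3$.
\end{proof}

The next lemma plays the role of Mutchnik's canonical coheirs \cite{Mut}, which go back to the broom lemma of \cite{CK}.

\begin{lemma}\label{lem:common}
If $U$ and $V$ converge to the same Galois type over $M$, then there is a $\kappa$-complete ultrafilter $W$ on $M^y$ all of whose members are spread along both $U$ and $V$.
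\end{lemma}
\begin{proof}
The sets that are not spread along $U$ form a $\kappa$-complete ideal. This follows from the pigeonhole principle, as subsequences of the Morley sequence with the same order type have the same type over $M$. The same holds for $V$. By strong compactness it is enough to show that $M^y\neq X\cup Y$ whenever $X$ is not spread along $U$ and $Y$ is not spread along $V$. Let $A$ and $\delta$ witness both failures. Write $(c_i)$ and $(d_i)$ for the two Morley sequences, and let $\Phi_0$ be a small subsystem of $\Phi_V$ containing $d$ and $A$.

We build an increasing chain of embeddings $g:\Phi_0(l)\to M$ over $A$, for $l\leq\delta$, such that no $g(d_l)$ is in $X$. At limits we pass to joins. Suppose that $g$ is defined on $\Phi_0(l)$. An $l$-retraction sends $\Phi_0(l)$ to some $E\subseteq M$ with $Ed\equiv_A\Phi_0(l)d_l$. Since $c_i\equiv_M d$, also $Ec_i\equiv_A\Phi_0(l)d_l$ for every $i$. By saturation there is therefore $(y_i)_{i<\delta}\equiv_A(c_i)_{i<\delta}$ in $M$ with $g(\Phi_0(l))y_i\equiv_A\Phi_0(l)d_l$ for every $i$. Some $y_i$ is not in $X$. Extend $g$ to $\Phi_0(l+1)$ by sending $d_l$ to it.

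In the end $(g(d_l))_{l<\delta}\equiv_A(d_l)_{l<\delta}$, so some $g(d_l)$ is not in $Y$ either.
\end{proof}

\begin{theorem}\label{thm:sop3}
If some small formula has SOP$_1$, then $\K$ has SOP$_3$.
\end{theorem}
\begin{proof}
Let $(b_\eta)$ be an SOP$_1$ tree of height $\kappa$ for a small $\phi$. We build increasing chains of nodes $\eta_i$ and of small models $M_i$, for $i<\kappa$, with enough bookkeeping to make $M=\bigcup M_i$ $\kappa$-saturated. At stage $i$ choose $\alpha<\beta<\kappa$ such that $d(i)=b_{\eta_i0^\alpha1}$ and $c(i)=b_{\eta_i0^\beta1}$ have the same type over $M_i$. Put both into $M_{i+1}$, and let $\eta_{i+1}=\eta_i0^\beta1$. Then $\{\phi(x,c(i)):i<\kappa\}$ is consistent, and $d(i)\perp_\phi c(j)$ for $j\geq i$.

Let $U$ and $V$ be the images of the normal measure under $c(\cdot)$ and $d(\cdot)$. They converge to the same type $p$ over $M$, and $d(i)\perp_\phi b$ for every $i$ and every realisation $b$ of $p$. Let $W$ be as in Lemma \ref{lem:common}, with Morley sequence $(e_k)_{k<\kappa}$. Each $e_k$ realises $p$, because the members of $W$ are spread along $U$.

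Suppose that $\K$ does not have SOP$_3$. By Lemma \ref{lem:spread} for $U$, the set $\{\phi(x,e_k):k<\kappa\}$ is consistent. Given $\delta<\kappa$ and a small $A\subseteq M$, let $\psi(z,y)$ be the formula over $A$ that says
\[
(z_l)_{l<\delta}\equiv_A(e_l)_{l<\delta}\quad\text{and}\quad z_l\perp_\phi y\text{ for all }l<\delta.
\]
The sequence $(e_l)_{l<\delta}$ itself realises $\psi(z,d(i))$ for all $i$. So $\psi$ is consistent along the Morley sequence of $V$, and by Lemma \ref{lem:spread} also along $(e_k)_{k<\kappa}$. These are the hypotheses of Lemma \ref{lem:cases}, so $\K$ has SOP$_3$ after all.
\end{proof}

\section{Existence of NSOP$_1$-like independence}\label{sec:main}

It remains to rule out SOP$_1$ when there is an independence relation. The argument does not use strong compactness.

\begin{proposition}\label{prop:converse}
Let $\kappa>\LS(\K)$ be any regular cardinal. Suppose that an invariant relation $\ind$ over the $\kappa$-saturated models satisfies \textsc{Monotonicity}, \textsc{Symmetry}, \textsc{Club Local Character} and \textsc{Independence Theorem}. Then $\K$ does not have SOP$_1$.
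\end{proposition}
\begin{proof}
Suppose that $\phi(x,y)$ has SOP$_1$. Choose $\lambda=\lambda^{<\kappa}$ large in terms of $\kappa$, $|x|$ and $|y|$, and put $\theta=2^\lambda$. Take a tree of height $(2^\theta)^+$. As in the proof of Theorem \ref{thm:sop3}, the pigeonhole principle gives a chain $(M_i)_{i<\theta^+}$ of $\kappa$-saturated models of size $\theta$, continuous at cofinalities at least $\kappa$, and tuples $c_i,d_i$ in $M_{i+1}$ such that:
\begin{itemize}
\item $c_i\equiv_{M_i}d_i$;
\item $d_i\perp_\phi c_j$ for $j\geq i$;
\item some $a$ realises $\phi(x,c_i)$ for all $i$.
\end{itemize}
Let $M$ be the union of the chain, and let $\mathcal F$ be a club of $N\leq M$ of size at most $\lambda$ with $a\ind_N M$. Since $\theta^\lambda=\theta$, there is $j<\theta^+$ of cofinality $\lambda^+$ such that every subset of $M_j$ of size at most $\lambda$ lies in a member of $\mathcal F$ contained in $M_j$. Let $\mathcal F'$ be a club of $N\leq M_j$ with $c_j\ind_N M_j$. An alternating chain of length $\kappa$ gives $N\in\mathcal F\cap\mathcal F'$, and $N\leq M_i$ for some $i<j$.

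Choose $a'$ with $a'd_i\equiv_{M_i}ac_i$. Then $a\ind_N c_j$, $a'\ind_N d_i$, $c_j\ind_N d_i$ and $a\equiv_N a'$. The independence theorem yields a realisation of $\phi(x,c_j)\wedge\phi(x,d_i)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:easy} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). By Theorem \ref{thm:sop3} no small formula has SOP$_1$. Then Proposition \ref{prop:basic} and Theorems \ref{thm:symmetry}, \ref{thm:it} and \ref{thm:transitivity} give (v). Clearly (v) implies (iv), and (iv) implies (i) by Proposition \ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
The implications in Proposition \ref{prop:easy} do not use $\kappa$, so it is enough to rule out SOP$_1$. Put $\kappa=\LS(\K)^+$ and follow the proof of Proposition \ref{prop:converse}. After adding dummy variables we may assume that $a$ and the tuples in the tree enumerate models. The relation is then only applied to models, where it is defined in \cite{Kam}. The $\kappa$-saturated members of a club in the sense of \cite{Kam} form a club in our sense. Over a model, Lascar strong Galois types are just Galois types, so the independence theorem of \cite{Kam} is the one we used.
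\end{proof}

\begin{example}
Let $\K$ be the class of models of a complete first-order theory $T$. If $T$ has SOP$_1$ in the classical sense, then so does $\K$, by first-order compactness. If not, then Kim-independence over models is NSOP$_1$-like in the sense of \cite{Kam}, by \cite{KR,KRS,KRt}. So $\K$ does not have SOP$_1$, by Theorem \ref{thm:zfc}. Definition \ref{def:sop} therefore extends the classical dividing line.
\end{example}

\begin{example}
The existentially closed models of a positive theory with joint embedding and arbitrarily large such models form an AEC with amalgamation. For these, Theorem \ref{thm:main} gives Kim-independence over $\kappa$-saturated models without the thickness assumption of \cite{DK}. Since we never required directed colimits to be unions, the theorem also applies to classes of complete metric structures that form AECats.
\end{example}

\begin{remark}
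The statements (i)--(iii) of Theorem \ref{thm:main} do not mention $\kappa$. So (iv) holds either for all strongly compact $\kappa>\LS(\K)$ or for none, and each of the three properties is witnessed by a small formula if it holds at all. We have not determined whether the large cardinal can be removed, nor whether Kim-independence is continuous along chains of cofinality less than $\kappa$.
\end{remark}

\end{document}
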